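\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{algpseudocode}

\begin{document}

\title{Worst-case-optimal laser-frequency auto-locking using isotope landmarks and a two-line span test}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An unattended quantum instrument must recover its laser lock quickly and on the correct line. A recent scheme based on Bayesian optimization finds the $^{87}$Rb cooling transition in 5.02 and 5.52 sweeps on average over ranges of 2.6 and 3.3~GHz, but it has no worst-case guarantee and requires three detectable lines. Here, we propose a scheme with proven guarantees, in a model that allows 7\% tuning error, $\pm15$~MHz jitter, unknown line strengths, and Gaussian noise. First, the sweeps are placed so that both the presence and the absence of the neighboring $^{85}$Rb lines locate the reference. Second, the reference is identified from the frequency span of the detected signal, without comparing amplitudes. When two lines of each isotope are visible, at most four and five sweeps are needed for the two ranges, wherever the reference lies. We prove that no algorithm with the same sweep width can guarantee fewer. For a uniformly distributed reference, the means are at most 2.84 and 3.31 sweeps, or 2.55 and 2.98 with a calibrated actuator. Finally, the lock remains correct, at the cost of extra sweeps, when the reference is the only visible line. The failure probability is below $10^{-6}$ for 1000-sample sweeps if the required lines exceed the background by 13.2 noise standard deviations. All results are analytical and have not been tested experimentally.
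\end{abstract}

\maketitle

\section{\label{sec:intro}INTRODUCTION}
Atomic clocks, atom interferometers, and atomic quantum processors operate only while their lasers are locked to the intended transitions. Outside the laboratory, a lost lock has to be restored without an operator, and automatic systems have been developed for this purpose~\cite{allard,dinkelaker,wiegand}. Such a system has two tasks: it must bring the reference into the swept interval, and it must distinguish the reference from other lines. Performance is usually reported as an average time and a success rate. The designer of a field instrument also needs to know the longest possible interruption, and whether another algorithm could shorten it.

First, the search determines the length of the interruption. Tang \textit{et al.}~\cite{tang} locked a laser to a saturated-absorption line in 5.55~s, and Jiao \textit{et al.}~\cite{jiao} relocked a laser to a cavity in a median time of 1.14~s. Such times depend on the electronics and on the task, so algorithms are better compared by the number of sweeps they use. The best such figures that we know for a multi-gigahertz atomic search are those of Jiang \textit{et al.}~\cite{jiang}. Their Bayesian optimization reduced the mean number of sweeps from 44.76 to 5.52 over 3.3~GHz, and from 9.12 to 5.02 over 2.6~GHz, relative to gradual scanning. However, it treats the spectrum as an unknown function, although the line spacings are known and mainly their common offset is uncertain. It also produced occasional long searches.

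Second, the identification determines how much signal degradation can be tolerated. Correlation with a stored spectrum~\cite{dinkelaker,wiegand}, peak-pattern matching that allows for missing peaks~\cite{nasa}, peak spacings~\cite{tang}, and neural networks~\cite{chen} have all been used. The wavelet identifier of Ref.~\onlinecite{jiang} checks the spacings and amplitude order of three lines and reaches an accuracy of 99.5\% or more. Its accuracy fell to 53.6\% when the weakest of these lines was lost in noise. We are not aware of an auto-locking method with a proven optimal sweep count.

In this paper, we give such a method for the two search ranges of Ref.~\onlinecite{jiang}. The $^{85}$Rb lines lying 1.1~GHz above the reference serve as landmarks, so that each sweep tests two separate intervals of reference positions. A span test then identifies the reference from two lines, and a fallback needs only the reference itself. The worst-case counts, four and five sweeps, are below the mean counts measured for Bayesian optimization, and we prove matching lower bounds. Inferring a frequency offset from a known spectrum is an established idea~\cite{dinkelaker,wiegand,nasa}. Treating a search as a covering by translates is also known, in particular from work on the game Battleship~\cite{bollobas,crombez,hainzl}. Our contributions are the sweep schedule, the decision rules that tolerate actuator errors and missing lines, and the upper and lower bounds.

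\section{\label{sec:method}PRINCIPLE AND METHOD}
We consider the Rb D2 modulation transfer spectrum (MTS), which has a flat background and is dominated by the closed transitions~\cite{mccarron}. Frequencies are in MHz unless stated otherwise. Let $\nu$ be the detuning from the reference, the $^{87}$Rb $F=2\to F'=3$ transition. The two lowest groups of lines observed in Ref.~\onlinecite{jiang} lie at~\cite{steck}
\begin{equation}\label{eq:lines}
\begin{aligned}
{}^{87}\mathrm{Rb},\ F=2:&\quad -211.8,\ \ \mathbf{-133.3},\ \ \mathbf{0},\\
{}^{85}\mathrm{Rb},\ F=3:&\quad 1034.5,\ \ \mathbf{1066.2},\ \ \mathbf{1126.5}.
\end{aligned}
\end{equation}
The four bold entries, each closed transition and its nearest crossover, are called the principal lines. We write $D=1126.5$. We also allow any lines in the $^{85}$Rb $F=2$ band, $3948.8\le\nu\le4041.6$. All other features count as background.

Let $x$ be the voltage of the piezoelectric actuator (PZT) multiplied by its nominal tuning coefficient. One sweep records an interval of $x$ with usable width $W=470$, a value justified in Sec.~\ref{sec:results}. In sweep $k$, detuning $\nu$ is reached at $x=X_k(\nu)$. We assume that these unknown, continuous, increasing curves stay close to a common curve $X$:
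\begin{equation}\label{eq:pzt}
|X_k(\nu)-X(\nu)|\le15,\qquad
0.93\le\frac{X_k(\nu')-X_k(\nu)}{\nu'-\nu}\le1.07 .
\end{equation}
The second condition is required for $\nu'-\nu\ge20$ and holds for $X$ as well. Within these limits, nonlinearity, hysteresis, and jitter are arbitrary and may depend on where the sweep is placed. The positions of the two closed transitions, $\theta=X(0)$ and $y=X(D)$, then satisfy
\begin{equation}\label{eq:y}
1047\le y-\theta\le1206 .
\end{equation}
The reference lies in the mode-hop-free search range, $0\le\theta\le L$, with $L\le3300$. Sweep centers are also confined to $[0,L]$, so the accessible interval is $[-235,L+235]$. The $^{85}$Rb $F=2$ band then appears only at $x>3640$ and is never swept. We call the actuator calibrated if $X_k(\nu)=\theta+\nu$ exactly.

Each trace is passed through a smoothed-derivative filter, with the sign chosen to make the central slope of a line positive. The wings of a dispersive line have the opposite slope, so the positive response stays near the line center whatever the line strength. The filter output has $K$ samples and is interpolated linearly. We write it as $z_k(x)=S_k(x)+n_k(x)$, where $n_k$ is noise, and assume that
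\begin{equation}\label{eq:bg}
S_k\big(X_k(\nu)\big)\le b\quad\text{unless $\nu$ is within 10 of a line}.
\end{equation}
The background bound $b$ is set once, for the brightest operating condition. The half-width of 10~MHz is a design assumption, comparable to measured effective MTS linewidths of 9--14~MHz~\cite{mccarron}. For a noise margin $\tau$, the detected set is
\begin{equation}
E_k=\{x\text{ in sweep }k:\ z_k(x)>b+\tau\}.
\end{equation}
A sweep is empty if $E_k$ is empty. A line is visible if $S_k\ge b+2\tau$ at its center whenever that center is swept. Line strengths are otherwise arbitrary and may change between sweeps.

We call a sweep regular if $|n_k|<\tau$ at every sample, and hence at every $x$. In a regular sweep, every detected point has a detuning within 10~MHz of a line, and the center of every swept visible line is detected. Suppose that, given the earlier sweeps, each noise sample is Gaussian with zero mean and standard deviation at most $\sigma$. For any correlation between samples, the union bound gives
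\begin{equation}\label{eq:noise}
P(\text{any of $n$ sweeps is irregular})\le2nK\,Q(\tau/\sigma),
\end{equation}
where $Q$ is the standard normal tail probability. Noise enters only through Eq.~(\ref{eq:noise}), and sweeps are taken to be regular below. A lock is correct if the point handed to the servo lies in the last sweep and has $|\nu|\le10$. The number of sweeps up to a correct lock, including the last, is denoted by $N$.

The reference is identified by the span test
\begin{equation}\label{eq:span}
\max E_k-\min E_k>122\quad\Longrightarrow\quad\text{lock at }\max E_k .
\end{equation}
To prove that this lock is correct, note that detections from different groups are at least $0.93\times1014.5>W$ apart, so one sweep shows at most one group. An $^{85}$Rb group has a detected span of at most $1.07(92.8+20)<121$. The two $^{87}$Rb crossovers alone have a span of at most $1.07(78.5+20)<106$. A sweep that passes the test therefore contains a detection with $|\nu|\le10$. Because the reference is the highest line of its group, $\max E_k$ is such a point. This argument uses neither the line strengths nor the assumption $\theta\in[0,L]$. Conversely, if the two principal $^{87}$Rb lines are visible and swept, the span is at least $0.93\times133.3>123$, and the test is passed.

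A nonempty sweep that fails the test still confines the reference to one of two places. Let $q=\max E_k$, and recall that two tuning curves differ by at most 30. If $q$ belongs to $^{87}$Rb, its detuning is in $[-221.8,10]$, and in any later sweep $l$,
\begin{equation}\label{eq:near}
\begin{aligned}
X_l(0)&\le q+1.07\times221.8+30<q+268,\\
X_l(-133.3)&\ge q-1.07\times143.3-30>q-184 .
\end{aligned}
\end{equation}
If $q$ belongs to $^{85}$Rb, its detuning is in $[1024.5,1136.5]$, and
\begin{equation}\label{eq:far}
\begin{aligned}
X_l(0)&\le q-0.93\times1024.5+30<q-922,\\
X_l(-133.3)&\ge q-1.07\times1269.8-30>q-1389 .
\end{aligned}
\end{equation}
Both principal $^{87}$Rb lines thus lie in the corresponding follow-up sweep,
\begin{equation}\label{eq:follow}
I_{87}=[q-190,\,q+280]\quad\text{or}\quad I_{85}=[q-1390,\,q-920].
\end{equation}
A follow-up sweep that extends beyond the accessible interval is shifted just inside it. This loses neither line, since both lie in $[-158,L+15]$.

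The order of the two follow-up sweeps is chosen as follows. An $^{85}$Rb detection has $q\ge0.93\times1024.5-15>900$, so only $I_{87}$ is needed when $q<900$. Otherwise, $I_{85}$ is tried first if $E_k$ meets $[q-80,q-50]$, and $I_{87}$ is tried first if it does not. With visible principal lines, the first choice is right in the following three cases:
\begin{itemize}
\item Both principal $^{85}$Rb lines are swept. The crossover is then detected between 56 and 76 below $q$.
\item The reference is swept. Every detection is then less than 22 or more than 114 below $q$.
\item Only one line is detected, and it belongs to $^{87}$Rb. Every detection is then less than 22 below $q$.
\end{itemize}

We can now state what a single sweep achieves. Let the sweep at position $v$ be $[v-15,v+455]$. By Eq.~(\ref{eq:pzt}), the principal lines appear 123--143 apart for $^{87}$Rb and 56--65 apart for $^{85}$Rb. Allowing for the jitter of $\pm15$, we obtain three statements for visible principal lines:
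\begin{enumerate}
\item[(a)] If $\theta\in[v+143,v+440]$, both principal $^{87}$Rb lines are swept, and the laser is locked at once.
\item[(b)] If $\theta\in[v,v+440]$ or $y\in[v+65,v+440]$, one of the first two cases above applies, and at most one more sweep is needed.
\item[(c)] If $\theta\in[v,v+563]$ or $y\in[v,v+496]$, at least one principal line is swept, so the sweep is nonempty.
\end{enumerate}
After any nonempty sweep, at most two more are needed, and at most one if $q<900$.

Statement (c) determines the schedule. We first make $r$ landmark sweeps at $v_i=v_1+496(i-1)$ in the upper part of the range. Their intervals of $y$ join into $[v_1,v_1+496r]$, so the uncertainty in Eq.~(\ref{eq:y}) is paid only once for all $r$ sweeps. At least one landmark sweep is nonempty whenever
\begin{equation}\label{eq:cover}
\begin{split}
\theta\in{}&[v_1-1047,\ v_1+496r-1206]\\
&\cup[v_1,\ v_1+496(r-1)+563].
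\end{split}
\end{equation}
The next sweep is at $v=0$, where any detection has $q<900$ and needs only one follow-up. The last planned sweep covers the remaining positions through (a) and needs none. The sweeps that may require the most follow-ups thus come first, and every branch ends within $m=r+2$ sweeps.

The scheme must also work when the other principal lines fade. For this purpose, we append reserve sweeps at $v=440i$, with $i=1,\ldots,\lceil L/440\rceil-1$. Together with the sweep at $v=0$, at least one of them contains the reference. If the reference is visible, some sweep is therefore nonempty and provides $q$. If no follow-up passes the span test, we select $I_{85}$ if it was recorded and nonempty, and $I_{87}$ otherwise.

This selection is always right. If $q$ belongs to $^{85}$Rb, then $I_{85}$ is recorded and contains the reference, so it is nonempty. If $q$ belongs to $^{87}$Rb, every detection in every sweep lies above $q-1.07\times231.8-30>q-279$. The sweep $I_{85}$ is recorded only for $q\ge900$ and ends at $\max(q-920,235)\le q-665$, so it is empty. The selected interval is swept once more. It contains the reference and no $^{85}$Rb line, so its highest detection is a correct lock point. Algorithm~1 summarizes the procedure.

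\begin{figure}[tb]
\hrule\vspace{3pt}
\noindent\textbf{Algorithm 1} Auto-locking with isotope landmarks
\vspace{3pt}\hrule\vspace{3pt}
\begin{algorithmic}[1]
\Require Planned sweeps, followed by reserve sweeps.
\Statex After every sweep, lock and stop if Eq.~(\ref{eq:span}) applies.
\State Record the listed sweeps until $E\neq\emptyset$;
\State $q\gets\max E$; \Comment{Report failure if all are empty}
\If{$q<900$}
  \State Record $I_{87}$;
\ElsIf{$E\cap[q-80,q-50]\neq\emptyset$}
  \State Record $I_{85}$, then $I_{87}$;
\Else
  \State Record $I_{87}$, then $I_{85}$;
\EndIf
\State $I\gets I_{85}$ if it was recorded and nonempty, else $I\gets I_{87}$;
\State Record $I$; lock at $\max E$, or report failure if $E=\emptyset$.
\end{algorithmic}
\vspace{3pt}\hrule
\end{figure}

\section{\label{sec:results}BENCHMARK SETUP AND RESULTS}
We evaluate the scheme analytically for the ranges $L=2600$ and $L=3300$ of Ref.~\onlinecite{jiang}, where one iteration corresponds to one sweep. That work does not state its sweep width, but it reports that a step of 260~MHz captures the complete $^{87}$Rb triplet without skipping it. Since the triplet spans 211.8~MHz, this requires a usable width of at least 471.8~MHz. We accordingly read the 310-MHz window mentioned there as an analysis window within a sweep, and we use $W=470$ for both ranges. Our upper bounds remain valid for any wider sweep, because the extra data can be discarded.

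The worst-case sweep counts follow from Eq.~(\ref{eq:cover}). For $L=2600$, the planned positions are
\begin{equation}\label{eq:plan1}
v=1600,\ 2096,\ 0,\ 1200 .
\end{equation}
A detection in the first two sweeps gives $N\le4$, and one is certain for $\theta\in[553,1386]\cup[1600,2600]$. A detection in the third sweep also gives $N\le4$, and one is certain for $\theta\in[0,563]$. If all three are empty, then $1386<\theta<1600$, and the fourth sweep locks by (a). For $L=3300$, the positions are
\begin{equation}\label{eq:plan2}
v=1800,\ 2296,\ 2792,\ 0,\ 400 .
\end{equation}
The first three sweeps cover $[753,2082]\cup[1800,3300]$, and the fourth covers $[0,563]$. If all four are empty, then $563<\theta<753$, and the fifth locks by (a). With visible principal lines, we therefore have
\begin{equation}\label{eq:main}
N\le4\quad(2.6~\mathrm{GHz}),\qquad N\le5\quad(3.3~\mathrm{GHz})
\end{equation}
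for every $\theta\in[0,L]$ and every actuator obeying Eq.~(\ref{eq:pzt}). This includes reference positions for which the $^{85}$Rb lines fall outside the range, as in the 3.3-GHz experiment of Ref.~\onlinecite{jiang}.

\begin{table*}[tb]
\caption{\label{tab:sets}Reference positions $\theta$ for which $N\le n$ is guaranteed under the full tolerances of Eq.~(\ref{eq:pzt}), and their total length $\ell_n$. The last column gives $\ell_n$ for a calibrated actuator.}
\begin{ruledtabular}
\begin{tabular}{cllcc}
$n$ & $L=2600$ & $L=3300$ & $\ell_n$ & Calibrated\\
\hline
1 & [1743, 2040] & [1943, 2240] & 297 & 336\\
2 & [618, 834], [1600, 2040], [2239, 2536] & [818, 1034], [1800, 2240], [2439, 2736] & 953 & 1215\\
3 & [143, 440], [553, 890], [1114, 1330], [1600, 2536] & [753, 1090], [1314, 1530], [1800, 2736], [2935, 3232] & 1786 & 2241\\
4 & Entire range & [143, 440], [753, 1586], [1800, 3232] & 2562\footnotemark[1] & 2897\footnotemark[1]\\
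\end{tabular}
\end{ruledtabular}
\footnotetext[1]{For $L=3300$.}
\end{table*}

The mean count is obtained by taking $\theta$ uniform on $[0,L]$. For $n<m$, we have $N\le n$ if (c) holds for one of the first $n-2$ planned sweeps, (b) for one of the first $n-1$, or (a) for sweep $n$. An earlier detection cannot spoil this conclusion. A detection by sweep $n-2$ always gives $N\le n$, so only sweep $n-1$ in case (a) needs checking. If sweep $n$ is a landmark sweep, then $\theta\ge v_{n-1}+639$, and all detections of principal lines lie above $v_{n-1}+470$. Sweep $n-1$ can then show only the line at $-211.8$, after which the first follow-up locks. If sweep $n$ is at $v=0$, then $\theta\le440$, and all detections lie below 1672, so sweep $n-1$ is empty.

Table~\ref{tab:sets} lists the resulting intervals, with the conditions on $y$ converted through Eq.~(\ref{eq:y}). Their total lengths $\ell_n$ give
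\begin{equation}\label{eq:mean}
\langle N\rangle=m-\sum_{n=1}^{m-1}P(N\le n)\le m-\frac1L\sum_{n=1}^{m-1}\ell_n .
\end{equation}
The two bounds are $4-3036/2600<2.84$ and $5-5598/3300<3.31$. For a calibrated actuator, $y=\theta+D$, and the conditions widen to (a)~$\theta\in[v+119,v+455]$; (b)~$\theta\in[v-15,v+455]$ or $y\in[v+46,v+455]$; and (c)~$\theta\in[v-15,v+588]$ or $y\in[v-15,v+515]$. The same argument gives the last column of the table, and the bounds become $4-3792/2600<2.55$ and $5-6689/3300<2.98$.

We next prove that no algorithm with $W=470$ can improve on Eq.~(\ref{eq:main}), even if it uses the full traces and the entire history. It suffices to consider one family of cases allowed by the model. Let there be no noise and only the principal lines, with a signal that vanishes more than 10~MHz from them. Let $X(\nu)=\theta+\nu$ and $X_k=X\pm15$. A suitable sign makes the sweep $[u,u+470]$ blank, meaning that it contains no point within 10~MHz of a line, unless $\theta$ lies in
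\begin{equation}
A=[u+5,\,u+5+\alpha]\quad\text{or}\quad B=[u+5,\,u+5+\beta]-D .
\end{equation}
Here $\alpha=594$ and $\beta=521$ are the values of $470+133.3+20-30$ and $470+60.3+20-30$, rounded up. The groups are too far apart for a shift that removes one to bring in the other. Similarly, a suitable sign prevents a correct lock in a given sweep unless $\theta$ lies in an interval $J$ of length $470+20-30=460$.

Follow the algorithm along the branch on which every trace is blank. If it guarantees $N\le n$, the intervals $A_i,B_i$ of its first $n-1$ sweeps and the interval $J$ of sweep $n$ must cover $[0,L]$. Otherwise, an uncovered $\theta$ produces that branch and no correct lock. We sort the $n-1$ sweeps by position and shift the origin so that
\begin{equation}
B_i=[s_i,s_i+\beta],\qquad A_i=[s_i+D,s_i+D+\alpha],
\end{equation}
with $0=s_1\le s_2\le\cdots$.

Take $L=3300$ and $n=4$. If any of the six intervals $A_i,B_i$ misses the search range, the covered length is at most $3\alpha+2\beta+460=3284<L$. Otherwise, each gap $G_i=(s_i+\beta,s_i+D)$ lies inside the range and must be covered. The gap $G_1$ has length 605.5, and only $B_2$, $B_3$, and $J$ can meet it. If $J$ does not meet $G_1$, covering the points just above $\beta$ requires $s_2\le\beta$. Because $2\beta<D$, covering those just above $s_2+\beta$ requires $s_3\le2\beta$. Hence
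\begin{equation}
L\le2\beta+D+\alpha+460=3222.5 .
\end{equation}
If $J$ does meet $G_1$, then $J\subset[0,D+460]$, so $L\le s_3+D+\alpha$. The part of $G_1$ below $s_2$ is covered by $J$ alone, which gives $s_2\le\beta+460$. We also have $s_3\le s_2+\alpha$, since otherwise the points just below $s_3+D$ lie above $A_1$, $A_2$, $J$, and every $B_i$. Hence
\begin{equation}
L\le\beta+460+2\alpha+D=3295.5 .
\end{equation}
Both cases contradict $L=3300$.

Now take $L=2600$ and $n=3$. If one of the four intervals misses the range, the covered length is at most $2\alpha+\beta+460=2169$. Otherwise, $J$ must meet $G_1$, which is longer than $B_2$. The preceding argument then gives $s_2\le\alpha$ and $L\le2\alpha+D=2314.5$, again a contradiction. For both ranges, the uncovered set is relatively open and therefore has positive length. A randomized algorithm thus fails with positive probability for uniform $\theta$, whatever the outcome of its random choices. Four and five sweeps are consequently the exact worst-case optima.

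A similar argument bounds the mean count of any algorithm. Consider a calibrated actuator, no noise, and all six lines of Eq.~(\ref{eq:lines}), each again confined to $\pm10$~MHz. A sweep meets the $^{87}$Rb group for a set of $\theta$ of length at most $470+211.8+20<702$, and the $^{85}$Rb group for a length of at most 582. It permits a correct lock for a length of 490. Following the blank branch gives $P(N\le n)\le[490+(n-1)C]/L$ with $C=1284$, and so
\begin{equation}\label{eq:lower}
\langle N\rangle\ge1+\sum_{n\ge1}\max\left\{0,\,1-\frac{490+(n-1)C}{L}\right\}.
\end{equation}
This is at least 2.12 and 2.38 for the two ranges, so our calibrated means are within 0.6 sweep of the best possible. For a search that treats the $^{85}$Rb lines as blank, the same proof applies with $C=702$. Such a search has means of at least 2.62 and 3.13. Because $490+3\times702<2600$ and $490+4\times702<3300$, it also needs at least five and six sweeps in the worst case.

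\begin{table}[tb]
\caption{\label{tab:compare}Sweep counts. The first two rows were measured in Ref.~\onlinecite{jiang}. The others are bounds derived here for $W=470$~MHz, with means taken over a uniform reference position.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{2.6 GHz} & \multicolumn{2}{c}{3.3 GHz}\\
Method & Mean & Worst & Mean & Worst\\
\hline
Gradual scanning & 9.12 & -- & 44.76 & --\\
Bayesian optimization & 5.02 & -- & 5.52 & --\\
\hline
\multicolumn{5}{l}{\textit{Full tolerances}}\\
This work & $\le2.84$ & 4 & $\le3.31$ & 5\\
Any search & -- & $\ge4$ & -- & $\ge5$\\
\hline
\multicolumn{5}{l}{\textit{Calibrated actuator}}\\
This work & $\le2.55$ & $\le4$ & $\le2.98$ & $\le5$\\
Any search ignoring $^{85}$Rb & $\ge2.62$ & $\ge5$ & $\ge3.13$ & $\ge6$\\
Any search & $\ge2.12$ & -- & $\ge2.38$ & --\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:compare} collects these results. With a calibrated actuator, the scheme is faster than every search that ignores the landmarks, in both the mean and the worst case, whatever step sizes, sweep order, or identifier that search uses. Its mean counts are smaller than those measured for Bayesian optimization by a factor of about 1.7 with full tolerances and about 1.9 with calibration. These ratios are only indicative, because the reference position in the experiment was not drawn uniformly. Equation~(\ref{eq:main}) needs no assumption about that distribution, and its worst-case counts are already below the measured means.

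The robustness of the scheme follows from Eq.~(\ref{eq:noise}). If only the reference is visible, Algorithm~1 uses at most $m$ planned sweeps, $\lceil L/440\rceil-1$ reserve sweeps, and three further sweeps. The totals are 12 and 15 for the two ranges. Therefore,
\begin{equation}\label{eq:fail}
P(\text{wrong lock or no lock})\le30K\,Q(\tau/\sigma).
\end{equation}
With visible principal lines, the same quantity bounds the probability of exceeding the counts in Eq.~(\ref{eq:main}). For $K=1000$ and $\tau=6.6\sigma$, we have $Q(6.6)<2.1\times10^{-11}$, and the bound is below $10^{-6}$. Visibility then means a filtered signal at least $13.2\sigma$ above $b$.

The line at $-211.8$~MHz, whose loss caused the drop to 53.6\% in Ref.~\onlinecite{jiang}, is not a principal line. It may vanish without affecting Eq.~(\ref{eq:main}), (\ref{eq:mean}), or (\ref{eq:fail}). Equation~(\ref{eq:fail}) continues to hold when every line except the reference vanishes, and no smaller set of lines can support a lock. Whether the remaining lines in that particular measurement met our visibility condition would have to be checked on the raw traces.

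\section{\label{sec:conclusion}CONCLUSION AND DISCUSSION}
We have derived an auto-locking scheme that uses the lines of a neighboring isotope to locate the reference and a span test to identify it. With two visible lines per isotope, it locks within four sweeps over 2.6~GHz and five sweeps over 3.3~GHz, despite 7\% tuning error and $\pm15$~MHz jitter. These counts are optimal in the stated model and are below the mean counts reported for Bayesian optimization. Correctness requires only the reference line to be visible, with an explicit bound on the failure probability.

No experiment or simulation was performed, and Eqs.~(\ref{eq:pzt}) and (\ref{eq:bg}) and the noise model must be verified on a given apparatus. In particular, the schedule contains large PZT steps, as Bayesian optimization does, and ringing must decay to within Eq.~(\ref{eq:pzt}) before a sweep is recorded. We have counted sweeps and make no claim about elapsed time, servo latency, or linewidth. The lower bounds apply to 470-MHz sweeps, and wider sweeps may allow fewer. The single-line fallback assumes that the reference is visible and in range, so it should be disabled when a mode hop is suspected; the span test needs neither assumption. The next steps are an experimental test, which requires no additional optics, and the construction of corresponding schedules for other atomic and molecular spectra.

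\section*{Data Availability Statement}
No new data were generated. The measured values used for comparison are taken from the cited publications.

\end{document}
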